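\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{motto}{Motto}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Jb}{\overline{\mathcal J}_{g,n}}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
\newcommand{\Jl}{\mathcal J^{\log}_{g,n}}
\newcommand{\Ml}{\mathcal M^{\log}_{g,n}}
\newcommand{\Jt}{\mathcal J^{\mathrm{trop}}_{g,n}}
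\newcommand{\Mt}{\mathcal M^{\mathrm{trop}}_{g,n}}
\newcommand{\Jw}{\widetilde{\mathcal J}^{\mathrm{trop}}_{g,n}}
\newcommand{\Mw}{\widetilde{\mathcal M}^{\mathrm{trop}}_{g,n}}
\newcommand{\JJ}{J^{\mathrm{trop}}_{g,n}}
\newcommand{\JJb}{\overline J^{\mathrm{trop}}_{g,n}}
\newcommand{\MMb}{\overline M^{\mathrm{trop}}_{g,n}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}

\title{Tropicalization of the universal Jacobian via connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Melo, Molcho, Ulirsch and Viviani that identify the logarithmic and the non-Archimedean tropicalization of the compactified universal Jacobian with the universal tropical Jacobian. Both identifications come from one fact: curves with a line bundle and a labelled dual graph of given multidegree move in a connected family. No monodromy group has to be computed. We also recover the fibers over the moduli space of tropical curves, by minimizing a convex function.
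\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and integers $g,n\geq 0$ with $2g-2+n>0$. The \emph{universal Jacobian} $\J_{g,n}$ is the stack of pairs $(C,L)$, where $C$ is a smooth $n$-pointed curve of genus $g$ and $L$ is a line bundle on $C$. Following Caporaso \cite{Cap}, one enlarges it to the \emph{compactified universal Jacobian} $\Jb$. Here $C$ may be quasi-stable, and $L$ must have degree one on each exceptional component. Stabilizing $C$ defines a morphism $\Phi\colon\Jb\to\Mb$.

The \emph{type} of $(C,L)$ is the dual graph of $C$ together with the multidegree of $L$. Types with edge lengths form a cone stack $\Jt$, the \emph{universal tropical Jacobian}, which has a morphism $\Phi^{\trop}\colon\Jt\to\Mt$. On both sides one may restrict to types of degree $d$, to simple types (of all degrees or of one), or to types that are semistable for a universal stability condition $\phi$ of Kass and Pagani \cite{KP}. We call these the \emph{standard loci}.

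Melo, Molcho, Ulirsch and Viviani \cite{MMUV} proved, in two senses, that $\Jt$ is the tropicalization of $\Jb$, and they described the fibers of $\Phi^{\trop}$. The goal of this article is a simpler proof of their three main theorems. It follows one principle.

\begin{motto}
Tropicalization does not distinguish the members of a connected family of constant type, and the pairs $(C,L)$ with a given labelled type form a single such family.
\end{motto}

\subsection{The logarithmic perspective}

Let $\Jl$ be the stack of quasi-stable logarithmic curves with a line bundle as above, and let $\Upsilon\colon\Jl\to\Jb$ forget the logarithmic structure. Let $\Jw$ be the stack of families of metrized types over logarithmic schemes. The \emph{modular tropicalization map} $t_\J\colon\Jl\to\Jw$ records the type of each fiber and the smoothing parameters of its nodes. Write $\trop_\cX\colon\cX\to\cA_\cX$ for the morphism from a logarithmic stack to its Artin fan.

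\begin{maintheorem}\label{A}\leavevmode
\begin{enumerate}
\item The map $t_\J$ is strict, smooth and surjective, and it induces an isomorphism $\cA_{\Jl}\cong\cA_{\Jw}$. The same holds for the analogous map $t_\M$. There is a commutative diagram
\[
\begin{CD}
\Jl @>{t_\J}>> \Jw @>>> \cA_{\Jw}\cong\cA_{\Jl}\\
@V{\Phi^{\log}}VV @V{\widetilde\Phi^{\trop}}VV @VVV\\
\Ml @>{t_\M}>> \Mw @>>> \cA_{\Mw}\cong\cA_{\Ml}
\end{CD}
\]
whose rows compose to $\trop_{\Jl}$ and $\trop_{\Ml}$.
\item The toroidal strata of $\Jb$ and the strata of $\Jw$ are both indexed by types. Corresponding strata have the same preimage under $\Upsilon$ and $t_\J$. So do corresponding standard loci, and part {\rm(1)} holds for each of these loci.
\end{enumerate}
\end{maintheorem}

In \cite{MMUV} the isomorphism is found by computing both sides. Each stratum is presented as the quotient of a Galois cover, and its monodromy group is determined. The category of strata is then matched with a quotient of the category of types, and comparison results of Ulirsch \cite{Uli} translate this into Artin fans.

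We compute neither side. We show that $t_\J$ has connected fibers, so that its source and target have Artin fans with the same universal property. The relation between Artin fans and connected components of fibers is due to Abramovich and Wise \cite[\S2]{AW}; related uses of it appear in \cite{ACMUW,PRSS}. Our connected family is the usual glued one, which is also the cover used in \cite[\S3.2]{MMUV}. We need only that it is connected and meets every labelled point.

\subsection{The non-Archimedean perspective}

Here $k$ is algebraically closed and trivially valued. Let $\Sigma(\Jb)\subset\ov\Sigma(\Jb)$ be the generalized cone complex of the toroidal boundary and its compactification. Let $\JJ\subset\JJb$ be the spaces of types with edge lengths in $(0,\infty)$ and in $(0,\infty]$. The space $|\Jb^{\,\beth}|$ of families over rank-one valuation rings has a reduction map to $|\Jb|$ and a functorial tropicalization map $\trop^{\an}$ to $\ov\Sigma(\Jb)$.

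\begin{maintheorem}\label{B}\leavevmode
\begin{enumerate}
\item There are canonical isomorphisms $\Psi\colon\Sigma(\Jb)\to\JJ$ and $\ov\Psi\colon\ov\Sigma(\Jb)\to\JJb$ of generalized (extended) cone complexes. The map $\ov\Psi\circ\trop^{\an}$ sends a family to the type of its special fiber, where a node $uv=f$ has length $\val(f)$. The same holds for $\Mb$, and the following diagram commutes:
\[
\begin{CD}
|\Jb^{\,\beth}| @>{\trop^{\an}}>> \ov\Sigma(\Jb) @>{\ov\Psi}>> \JJb\\
@V{\Phi^\beth}VV @V{\Phi^\Sigma}VV @VV{\Phi^{\trop}}V\\
|\Mb^{\,\beth}| @>{\trop^{\an}}>> \ov\Sigma(\Mb) @>{\ov\Psi}>> \MMb.
\end{CD}
\]
\item The strata of $\Jb$ and of $\JJb$ with a given type have the same preimage under the reduction map and $\ov\Psi\circ\trop^{\an}$. So do corresponding standard loci, and part {\rm(1)} holds for each of these loci.
\end{enumerate}
\end{maintheorem}

The statement for $\Mb$ is due to Abramovich, Caporaso and Payne \cite{ACP}. Abreu and Pacini \cite{AP} treated $n=1$ with particular $\phi$. Their proofs and that of \cite{MMUV} go through the monodromy of the strata. We instead write down the inverse of $\Psi$. The bottom rows in Theorems \ref{A} and \ref{B} are not assumed; they are proved by the same arguments.

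\subsection{Fibers of the forgetful-stabilization morphism}

The spaces $\Jac_{\Gamma/\sigma}$ and $\Jac_\Gamma$ below are defined in Section \ref{S:fibers}.

\begin{maintheorem}\label{C}\leavevmode
\begin{enumerate}
\item The fiber of $\Phi^{\trop}$ over a stable tropical curve $\Gamma$ over a cone $\sigma$ is the cone space $\Jac_{\Gamma/\sigma}$. If $\Gamma$ has real edge lengths, the fiber of the associated morphism of topological stacks is $\Jac_\Gamma$. Both statements hold for the standard loci.
\item There is a continuous, surjective, degree-preserving map $\alpha\colon\Jac_\Gamma\to\Pic(\Gamma)$. For general $\phi$ it restricts to a homeomorphism $\Jac_\Gamma(\phi)\to\Pic^{|\phi|}(\Gamma)$.
\end{enumerate}
\end{maintheorem}

In \cite{MMUV} the bijectivity in (2) is quoted from \cite[Theorem 5.6]{AP}. We prove it directly, by showing that semistability is the first-order condition for the minimum of a convex function. This is in the spirit of the Voronoi decompositions of Oda and Seshadri \cite{OS}, extended to metric graphs in \cite{CPS}. Related minimization arguments are known for reduced divisors \cite{BS} and break divisors \cite{GST}. The decomposition into level sets that we use is the one behind the Lov\'asz extension \cite{Lov}.

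\subsection*{Conventions}

Logarithmic structures are fine and saturated, and logarithmic schemes are locally of finite type over $k$. We write $\Log$ for Olsson's stack of logarithmic structures \cite{Ols}. Thus a strict morphism is a morphism of underlying stacks over $\Log$.

A \emph{specialization} $y\rightsquigarrow x$ of geometric points of a stack is given by a morphism from a strictly henselian local scheme, with $x$ lying over the closed point and $y$ over any point. This includes isomorphisms and field extensions. On a connected locally noetherian stack, any two geometric points are joined by a chain of specializations and generizations.

\section{The universal tropical Jacobian}

\subsection{Quasi-stable graphs and stability conditions}

Graphs are connected, of genus $g$, with vertex weights $h$ and $n$ numbered legs. A \emph{contraction} is a weighted edge contraction followed by an isomorphism; isomorphisms act on half-edges \cite[\S3.1]{CCUW}. A \emph{quasi-stable} graph $G$ is obtained from a stable graph $G^{\st}$ by subdividing some edges once. The new vertices have weight zero and are called \emph{exceptional}.

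A \emph{type} is a pair $\tau=(G,D)$, where $G$ is quasi-stable and $D\colon V(G)\to\Z$ equals $1$ at every exceptional vertex. Contracting one half of a subdivided edge undoes the subdivision, and contracting both halves contracts the edge. Hence any set of edges of a type can be contracted, with $D$ pushed forward, and the result is again a type.

A type is \emph{simple} if $G$ stays connected when its exceptional vertices are removed. A \emph{universal stability condition} $\phi$ is a real function on the vertices of every stable graph, compatible with pushforward, whose total $|\phi|$ is an integer. We extend it by zero to exceptional vertices. A type is \emph{$\phi$-semistable} if $\deg D=|\phi|$ and
\begin{equation}\label{E:ss}
D(W)-\phi(W)+\tfrac12|E(W,W^c)|\geq 0\qquad\text{for all }W\subseteq V(G).
\end{equation}
We call $\phi$ \emph{general} if $\phi(W)+\frac12|E(W,W^c)|\notin\Z$ for every nonempty proper vertex set $W$ of every stable graph.

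Each standard locus is defined by a class of types that is closed under contraction. This is clear for degree and simplicity. For semistability, the inequality for a vertex set of the contracted graph is the inequality for its preimage.

\subsection{The cone stack and its lift}

A type \emph{metrized} by a sharp monoid $P$ is a type $\tau$ with lengths $E(\tau)\to P\setminus\{0\}$. It is pushed forward along $P\to P'$ by contracting the edges whose length becomes zero. The groupoid $\Jt(\sigma)$ consists of the types metrized by the dual monoid of the rational polyhedral cone $\sigma$. The map $\Phi^{\trop}$ forgets $D$ and adds the lengths of the two halves of each subdivided edge.

A metric on $\tau$ is the same as a map $\sigma\to\R_{\geq0}^{E(\tau)}$ with image in no proper face, and the faces of this orthant correspond to the contractions of $\tau$. So $\Jt$ is the cone stack of the diagram $\tau\mapsto\R_{\geq0}^{E(\tau)}$ \cite[Proposition 2.19]{CCUW}. The colimit of this diagram is $\JJ$, and the colimit of $\tau\mapsto[0,\infty]^{E(\tau)}$ is $\JJb$. Both are stratified by type.

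An object of $\Jw$ over a logarithmic scheme $S$ is a type metrized by $\ov M_{S,s}$ for each geometric point $s$, with compatible contractions that realize pushforward along specializations. The stack $\Mw$ and the map $\widetilde\Phi^{\trop}$ are defined in the same way. We use two facts from \cite[Theorem 6.11 and Lemma 7.9]{CCUW}. First, for any cone stack $\mathcal C$, the stackification $a^*\mathcal C$ of $S\mapsto\mathcal C(\Gamma(S,\ov M_S))$ is an Artin fan, with a strict \'etale cover by the Artin cones of the cones of $\mathcal C$. Second, $a^*\Mt=\Mw$.

\begin{lemma}\label{L:lift}
We have $a^*\Jt=\Jw$.
\end{lemma}

\begin{proof}
Fix an object of $\Mw(S)$ and compare its lifts. A quasi-stable graph has no nontrivial automorphism over its stabilization. So the lifts to $a^*\Jt$ are the sections of an \'etale sheaf of sets $F$, while the lifts to $\Jw$ are the collections of germs $c_s\in F_s$ compatible with specialization. We must show that such a collection is a section.

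Extend one germ to a local section $c$, and let $Z$ be the locus where the germ of $c$ is $c_s$. It is stable under generization. On a locus where $\ov M_S$ has constant rank, specializations induce isomorphisms on the stalks of $\ov M_S$, hence of $F$. So $Z$ meets that locus in a union of connected components. Thus $Z$ is constructible, and therefore open.
\end{proof}

Consequently $\Jw$ is \'etale over $\Log$, and it is covered by the Artin cones $[\mathbb A^{E(\tau)}/\Gm^{E(\tau)}]$. Its points, which are its strata, are the isomorphism classes of types. A morphism $S\to\Jw$ is strict exactly when the edge lengths form a basis of $\ov M_{S,s}$ for every $s$.

\section{Compactified universal Jacobian}

Everything in Sections 3--5 also applies to $\Mb$, with stable graphs in place of types and with the line bundles omitted.

\subsection{Local structure}

Write $\tau_x$ for the type of a geometric point $x=(C,L)$. We recall the deformation theory of nodal curves \cite{DM}, which applies because line bundles on curves are unobstructed. The stack $\Jb$ is smooth. In a smooth chart at $x$ there are functions $f_e$, for $e\in E(\tau_x)$, that form part of a coordinate system. The curve is $uv=f_e$ near the node $e$, and the boundary is $\prod f_e=0$. For the divisorial logarithmic structure this gives:
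\begin{enumerate}
\item[(L1)] The monoid $\ov M_x$ is free on the classes $\delta_e$ of the $f_e$.
\item[(L2)] A specialization $y\rightsquigarrow x$ induces the contraction $\tau_x\to\tau_y$ of the edges with $f_e(y)\neq0$. The map $\ov M_x\to\ov M_y$ kills the corresponding $\delta_e$ and preserves the others.
\item[(L3)] For given $x$, every set of edges is contracted by some such specialization.
\end{enumerate}

By F.~Kato's theorem, the stack of nodal curves with its divisorial logarithmic structure represents logarithmic curves (\cite{Kat}; see \cite[Appendix A]{GS} for unstable curves). The line bundle lives on the underlying curve, so $\Jl$ is $\Jb$ with its divisorial structure. Since $\Phi^{-1}(\M_{g,n})=\J_{g,n}$, the morphism $\Phi$ has a unique logarithmic lift $\Phi^{\log}$.

\begin{lemma}\label{L:stab}
For an edge $\bar e$ of the stabilization of $\tau_x$, the pullback of $\delta_{\bar e}$ by $\Phi^{\log}$ is the sum of the $\delta_e$ over the edges $e$ that lie over $\bar e$.
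\end{lemma}

\begin{proof}
To find the coefficient of $\delta_e$, generize $x$ to a point where only the node $e$ survives. A quasi-stable curve with one node is stable, so stabilization does not change the curve near that point. The coefficient is therefore $1$ if $e$ lies over $\bar e$, and $0$ otherwise.
\end{proof}

\subsection{Glued families and the toroidal stratification}

A \emph{labelled point of type $\tau$} is a geometric point $x$ of $\Jb$ with an isomorphism $\tau_x\cong\tau$. The next statement is the only global input in Theorems \ref{A} and \ref{B}.

\begin{proposition}\label{P:glue}
For each type $\tau$ there is a nonempty, smooth, geometrically connected stack $B_\tau$ with a morphism to $\Jb$ and a labelling by $\tau$ of all its geometric points, compatible with specialization. Every labelled point of type $\tau$ comes from $B_\tau$.
\end{proposition}

\begin{proof}
Let $\tau=(G,D)$ and $M_G=\prod_{v}\M_{h(v),\val(v)}$, where the markings at $v$ are indexed by its half-edges and legs, and $\M_{0,2}=B\Gm$. This stack is smooth and geometrically connected \cite{DM,Knu}. Glue the universal curves along the edges of $G$, and let $B_\tau\to M_G$ be the stack of line bundles of multidegree $D$ on the glued curve. This morphism is smooth. Its fibers are nonempty and connected, because the line bundles of a given multidegree form a torsor under the generalized Jacobian. So $B_\tau$ is smooth and geometrically connected, and it is labelled by construction.

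Given a labelled point $(C,L)$, the normalization of $C$ is a point of $M_G$. Gluing it recovers $C$ with its labelling, and $L$ lifts it to $B_\tau$.
\end{proof}

\begin{corollary}\label{C:strata}
The toroidal strata of $\Jb$ are the loci $\J_\tau$ of points of type $\tau$. Moreover, $\J_\tau$ lies in the closure of $\J_{\tau'}$ if and only if $\tau$ contracts to $\tau'$. In particular, the standard loci are open.
\end{corollary}

\begin{proof}
The strata are the connected components of the loci where the boundary has a fixed number of branches. A specialization within such a locus contracts no edge, so the type is constant on each stratum. Conversely, $\J_\tau$ is connected, being the image of $B_\tau$. The closure relation follows from (L2) and (L3).
\end{proof}

\section{Logarithmic tropicalization}

An Artin fan $\cB$ has \emph{faithful monodromy} if the \'etale morphism $\cB\to\Log$ is representable. The morphism $\trop_\cX\colon\cX\to\cA_\cX$ is the initial factorization of $\cX\to\Log$ through a representable \'etale morphism to $\Log$. It exists by \cite[Proposition 3.2.1]{ACMW}.

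The map $t_\J$ sends a family over $S$ to the types of its geometric fibers, the length of $e$ being the image of $\delta_e$ in $\ov M_{S,s}$. By (L2) this is an object of $\Jw(S)$.

\begin{proposition}\label{P:fibers}
The map $t_\J$ is strict and smooth, with nonempty connected geometric fibers.
\end{proposition}

\begin{proof}
It is strict by (L1). It is smooth because $\Jl$ is smooth over $\Log$, the boundary having normal crossings, while $\Jw$ is \'etale over $\Log$.

A geometric point of the stack underlying $\Jw$ consists of a logarithmic structure $M$ on some $\Spec K$ and a type $\tau$ whose lengths form a basis of $\ov M$. Fix a splitting $M=K^*\oplus\N^{E(\tau)}$. A geometric point of the fiber is a labelled point $x$ of type $\tau$ together with an isomorphism $M\cong x^*M_{\Jl}$ that carries the length of $e$ to $\delta_e$. Such an isomorphism is just a lift of each $\delta_e$ to $x^*M_{\Jl}$.

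These lifts form a $\Gm^{E(\tau)}$-torsor over $(B_\tau)_K$. The torsor maps to the fiber, since every $f_e$ vanishes on $B_\tau$. By Proposition \ref{P:glue}, the torsor is nonempty and connected, and the map is surjective.
\end{proof}

The next lemma is a form of \cite[\S2.1]{AW}.

\begin{lemma}\label{L:descent}
Let $t\colon\cX\to\cY$ be strict and smooth, with nonempty connected geometric fibers. Then $t$ induces an isomorphism $\cA_\cX\cong\cA_\cY$.
\end{lemma}

\begin{proof}
By the universal property, it suffices to show that a strict morphism from $\cX$ to an Artin fan $\cB$ with faithful monodromy factors uniquely through $\cY$. Such a morphism is a $\cY$-morphism $s\colon\cX\to F$, where $F=\cY\times_{\Log}\cB$ is representable and \'etale over $\cY$.

The morphism $s$ is smooth, so its image $U$ is open. The geometric fibers of $F$ are discrete and those of $t$ are nonempty and connected, so $U$ meets each geometric fiber of $F$ in exactly one point. Hence the representable \'etale morphism $U\to\cY$ is an isomorphism. Its inverse factors $s$. Any other section that factors $s$ also has image $U$, so it is the same section.
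\end{proof}

Artin fans are not functorial for all morphisms \cite[\S3]{ACMW}, so the right square in Theorem \ref{A} needs an argument. We use the relative stack of logarithmic structures, as in \cite[\S2.5]{AW}.

\begin{lemma}\label{L:funct}
Let $f\colon\cY\to\cB$ be a morphism of Artin fans, where $\cB$ has faithful monodromy. If $\ov M_{\cB,f(y)}\to\ov M_{\cY,y}$ is injective for every geometric point $y$, then $f$ factors through $\cA_\cY$.
\end{lemma}

\begin{proof}
Let $\Log_\cB$ be Olsson's stack of logarithmic schemes over $\cB$. It is \'etale over $\Log$ because $\cB$ is logarithmically \'etale over $k$ \cite[\S\S4--5]{Ols}. The map $f$ factors through a strict morphism $\cY\to\Log_\cB$. This morphism is \'etale; let $\cU$ be its open image.

A geometric point of $\cU$ is a point $b$ of $\cB$ with a morphism of logarithmic structures $b^*M_\cB\to M$. This morphism is injective, since it is so on characteristic monoids. An automorphism of the point that is trivial on $M$ is therefore trivial on $b^*M_\cB$, and hence trivial by faithful monodromy. So the \'etale morphism $\cU\to\Log$ is representable. The universal property now gives $\cY\to\cA_\cY\to\cU\to\cB$.
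\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{P:fibers} and Lemma \ref{L:descent} give the assertions about $t_\J$, $t_\M$ and the rows. The left square commutes by Lemma \ref{L:stab}. For the right square, apply Lemma \ref{L:funct} to $\Jw\to\Mw\to\cA_{\Mw}$. On characteristic monoids this is the map $\N^{E(G^{\st})}\to\N^{E(G)}$ that sends the basis vectors to sums over disjoint nonempty sets of edges, so it is injective.

By Corollary \ref{C:strata}, the strata on both sides are the loci of constant type, and $t_\J$ preserves types. This gives the equalities of preimages in (2). The standard loci are open, and the hypotheses of both lemmas survive restriction to open substacks of $\Jw$.
\end{proof}

\section{Analytic tropicalization}

\subsection{The functorial tropicalization}

Let $\cX$ be a smooth stack with a normal crossing boundary. For a geometric point $x$, put $\sigma_x=\Hom(\ov M_x,\R_{\geq0})$ and $\ov\sigma_x=\Hom(\ov M_x,[0,\infty])$. A specialization $y\rightsquigarrow x$ makes $\sigma_y$ a face of $\sigma_x$, and
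\begin{equation}\label{E:Sigma}
\Sigma(\cX)=\varinjlim_x\sigma_x,\qquad \ov\Sigma(\cX)=\varinjlim_x\ov\sigma_x .
\end{equation}

In \cite{ACP,MMUV} the colimit is taken over the generic points of the strata, with their specializations and monodromy groups. This gives the same complex. Each point has the same cone as the generic point of its stratum. In a chart, each specialization can be replaced by one between the generic points of coordinate strata. Finally, two orderings of the branches at a point differ by monodromy exactly when they lie in one connected component of the \'etale cover of orderings over the stratum, that is, when a chain of specializations and generizations joins them.

A point of $|\cX^\beth|$ is represented by $\Spec R\to\cX$, where $R\supseteq k$ is a complete rank-one valuation ring with algebraically closed residue field. Its reduction is the image $x$ of the closed point. Its tropicalization \cite{Thu,ACP,Uli} is the class of the homomorphism
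\begin{equation}\label{E:trop}
\ov M_x\longrightarrow R/R^*\xrightarrow{\ \val\ }[0,\infty].
\end{equation}
A logarithmic morphism $\Phi$ induces a map $\Phi^\Sigma$ by dualizing $\ov M_{\Phi(x)}\to\ov M_x$, and \eqref{E:trop} is natural for such maps.

\subsection{The case of the universal Jacobian}

\begin{proof}[Proof of Theorem \ref{B}]
By (L1) we have $\sigma_x=\R_{\geq0}^{E(\tau_x)}$. By (L2) the resulting maps $\sigma_x\to\JJ$ are compatible with specialization, so they define $\Psi$.

We construct the inverse. A labelled point $x$ of type $\tau$ gives a map
\[
j_\tau\colon\R_{\geq0}^{E(\tau)}\cong\sigma_x\longrightarrow\Sigma(\Jb).
\]
By \eqref{E:Sigma}, this map is unchanged under specialization in $B_\tau$. By Proposition \ref{P:glue}, it therefore depends neither on $x$ nor on its labelling.

Let $\pi\colon\tau\to\tau'$ be a contraction, possibly an automorphism. By (L3), choose $y\rightsquigarrow x$ contracting the same edges as $\pi$. Label $y$ by $\tau'$ so that $\tau_x\to\tau_y$ becomes $\pi$. Computing $j_\tau$ at $x$ and $j_{\tau'}$ at $y$ shows that $j_{\tau'}$ is the restriction of $j_\tau$ along the face map of $\pi$. So the $j_\tau$ define a morphism $j\colon\JJ\to\Sigma(\Jb)$. On every cone, both $j\Psi$ and $\Psi j$ are induced by the identity. Thus $\Psi$ is an isomorphism, and the same argument with extended cones gives $\ov\Psi$.

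For a family over $R$, the homomorphism \eqref{E:trop} sends $\delta_e$ to $\val(f_e)$, where $uv=f_e$ is the equation at the node $e$. This is the modular description. The left square commutes by the naturality of \eqref{E:trop}, and the right square commutes by Lemma \ref{L:stab}.

All the $\val(f_e)$ are positive, so the tropicalization of a family has the same type as its reduction. With Corollary \ref{C:strata}, this gives the equalities of preimages in (2). A family over $R$ lies in an open substack exactly when its reduction does. The argument above therefore applies unchanged to any class of types closed under contraction.
\end{proof}

\section{Fibers of the universal tropical Jacobian}\label{S:fibers}

\subsection{The Jacobian cone space}

Let $\Gamma=(G,\ell)$ be a stable tropical curve over $\sigma$, and orient its edges. A \emph{model} of $G$ is a type whose stabilization is identified with $G$. It amounts to a set $T\subseteq E(G)$ of subdivided edges and an integer at each vertex of $G$. Its cone is
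\[
\{(z,(a_e)_{e\in T}) : z\in\sigma,\ 0\leq a_e\leq\ell_e(z)\}.
\]
Setting $a_e=0$ or $a_e=\ell_e$ gives the cone of the model in which one half of $e$ is contracted. Restricting to a face $\sigma'$ of $\sigma$ gives the cone of a model of the contracted curve $\Gamma|_{\sigma'}$. The cones of all models over all faces, with these face maps, form the cone space $\Jac_{\Gamma/\sigma}$. (The cones over proper faces are left implicit in \cite[\S6.1]{MMUV}.)

If $\Gamma$ has real lengths, $\Jac_\Gamma$ is the space glued in the same way from the boxes $\prod_{e\in T}[0,\ell_e]$. For a standard locus, one uses only the models that belong to it.

\begin{proof}[Proof of Theorem \ref{C}{\rm(1)}]
Let $u\colon\rho\to\sigma$ be a map of cones, and let $\sigma'$ be the smallest face containing its image. A lift of $u$ to $\sigma\times_{\Mt}\Jt$ is a model of the graph of $\Gamma|_{\sigma'}$, together with a splitting of $u^*\ell_e$ into two nonzero summands for each $e\in T$. This is the same as a lift of $u$ to the cone of that model with image in no proper face. Such data are exactly the lifts of $u$ to $\Jac_{\Gamma/\sigma}$. The bijection commutes with pullback and preserves types.

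A curve with real lengths is an interior point of $\sigma=\R_{\geq0}^{E(G)}$, which carries the tautological curve. Topological realization commutes with this base change \cite[\S5.4]{CCUW}. The topological fiber is therefore the slice of the cone space over that point, and the slices of the cones are the boxes.
\end{proof}

\subsection{Comparison with the Picard torus}

Regard $\Gamma$ as a metric graph with vertex set $V$. Call a divisor on $\Gamma$ \emph{admissible} if on each open edge it is zero or a single point with coefficient one. The points of $\Jac_\Gamma$ are exactly the admissible divisors: the point on $e$ is the exceptional vertex, at position $a_e$.

\begin{proposition}\label{P:min}
Every divisor class contains an admissible divisor. A class of degree $|\phi|$ contains a $\phi$-semistable one, which is unique if $\phi$ is general.
\end{proposition}

\begin{proof}
We first list the admissible divisors in a class. Parametrize the edge $e$ by $[0,\ell_e]$, from $e^-$ to $e^+$. The \emph{moment} of a divisor $\sum a_i[p_i]$ on this interval is $\sum a_ip_i/\ell_e$. For each $x\in\R$ there is exactly one divisor of degree zero and moment $x$ that is admissible in the interior, namely
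\[
P_e(x)=\lfloor x\rfloor\bigl([\ell_e]-[0]\bigr)+\bigl[(x-\lfloor x\rfloor)\ell_e\bigr]-[0].
\]
Define the divisor of a piecewise linear function with integer slopes by summing incoming slopes. On the interval, every divisor of degree zero is the divisor of such a function $\psi$, and its moment is $(\psi(\ell_e)-\psi(0))/\ell_e$.

Write a representative of the class as $A+\sum_eA_e$, where $A$ is supported on $V$ and $A_e$ is a divisor of degree zero on the interval $e$. Let $c_e$ be the moment of $A_e$. By the preceding paragraph, the admissible divisors in the class are exactly
\[
D_f=A+\sum_eP_e\bigl(x_e(f)\bigr),\qquad x_e(f)=c_e+\frac{f(e^+)-f(e^-)}{\ell_e},\qquad f\in\R^V.
\]
Here $f$ is the restriction to $V$ of the function that realizes the equivalence. This proves the first assertion.

Now let the degree be $|\phi|$. For $W\subseteq V$, let $D_f[W]$ be the degree of $D_f$ on the closed subgraph spanned by $W$, and put
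\[
\beta_f(W)=D_f[W]-\phi(W)+\tfrac12|E(W,W^c)|.
\]
Among the vertex sets of the model of $D_f$ with non-exceptional part $W$, the left side of \eqref{E:ss} is smallest when we include just the exceptional vertices with both neighbors in $W$. Its value is then $\beta_f(W)$. So $D_f$ is semistable if and only if $\beta_f(W)\geq0$ for all $W$.

Let $q\colon\R\to\R$ agree with $x^2/2$ at the integers and be affine in between. It is convex, with right derivative $\lfloor x\rfloor+\frac12$ and left derivative $\lceil x\rceil-\frac12$. Consider the convex function
\[
F(f)=\sum_e\ell_e\,q\bigl(x_e(f)\bigr)+\sum_{v\in V}\bigl(A(v)-\phi(v)\bigr)f(v).
\]
It is unchanged by adding a constant to $f$. Since $q(x)\geq x^2/2$ and $\Gamma$ is connected, it attains a minimum.

We compute its one-sided derivative in the direction $1_W$. An edge entering $W$ contributes $\lfloor x_e\rfloor+\frac12$, and an edge leaving $W$ contributes $-\lceil x_e\rceil+\frac12$. Other edges contribute nothing. The integers $\lfloor x_e\rfloor$ and $-\lceil x_e\rceil$ are the coefficients of $P_e(x_e)$ at $e^+$ and $e^-$. Hence
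\[
F'(f;1_W)=\beta_f(W).
\]
At a minimum all these derivatives are nonnegative, so $D_f$ is semistable.

Finally, suppose that $\phi$ is general and $D_f$ is semistable. For $\emptyset\neq W\neq V$ the number $\beta_f(W)$ is not an integer, so it is positive. Write a nonconstant $r\in\R^V$ as a constant plus $\sum\lambda_i1_{W_i}$, where $\lambda_i>0$ and the $W_i$ are its nonempty proper superlevel sets. These sets are nested, so no edge enters one of them and leaves another. Therefore
\[
F(f+r)-F(f)\geq F'(f;r)=\sum_i\lambda_i\,\beta_f(W_i)>0 .
\]
Thus $f$ is the unique minimizer up to constants, and $D_f$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(2)}]
Let $\alpha$ send an admissible divisor to its class. Each $\Pic^d(\Gamma)$ is a real torus, and the Abel--Jacobi map $\Gamma\to\Pic^1(\Gamma)$ is continuous \cite{MZ}. So $\alpha$ is continuous on each box, and hence on $\Jac_\Gamma$. It preserves degrees.

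By Proposition \ref{P:min}, $\alpha$ is surjective, and for general $\phi$ it maps $\Jac_\Gamma(\phi)$ bijectively onto $\Pic^{|\phi|}(\Gamma)$. The inequalities \eqref{E:ss} for a single vertex and its complement bound the multidegree, so $\Jac_\Gamma(\phi)$ is a finite union of boxes. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

\end{document}
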